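\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{rema}{Remark}
\newtheorem{Defi}{Definition}
\newcommand{\cqfd}{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\medbreak\par}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\trdeg}{trdeg}
\begin{document}
\title{The number of moduli needed to sweep out a hypersurface of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
We determine how many moduli a family of varieties must have in order to sweep out a very general hypersurface of general type. The following notion is taken from Voisin's paper \cite{V}.

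\begin{Defi} Let $\mathcal Y\to\mathcal S$ be a family of smooth complex projective varieties of dimension $r$. It rationally sweeps out a $d$-dimensional variety $X$ if, for some morphism $B\to\mathcal S$ with $\dim B=d-r$, there is a dominant rational map $\mathcal Y_B\dashrightarrow X$.
\end{Defi}

Let $C_r(d,N)$ be the least dimension of a base $\mathcal S$ for which this happens for the very general hypersurface of degree $N$ in $\PP^{d+1}$. For $N\geq d+2$, the main theorem of \cite{V} gives a bound which is linear in $N$:
\begin{equation}\label{voisin}
C_r(d,N)\geq\min\big\{(N+1)r-2d-1,\ (\lfloor r/2\rfloor+1)N-2d+r\big\}.
\end{equation}
Our main result is the exact value.

\begin{theo}\label{main} For every $r\geq1$ there is an integer $N_0(r)$ such that, for all $d\geq r$ and all $N\geq\max(d+3,N_0(r))$,
$$C_r(d,N)=\binom{N+r+1}{r+1}-(r+2)^2-(r+1)(d-r)-\epsilon,$$
where $\epsilon=2$ if $r=1$ and $N\leq2d-1$, and $\epsilon=0$ otherwise.
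\end{theo}

The integer $N_0(r)$ does not depend on $d$. Thus, for each $r$, the theorem covers all pairs $(d,N)$ of general type with finitely many exceptions. When $\epsilon=0$, the minimum is attained by linear sections. When $\epsilon=2$, it is attained by the curves residual to a line in a plane section. The proof shows that these are the only possible images as soon as $\dim\mathcal S\leq\binom{N+r+1}{r+1}$.

For $r=1$ and $N<2d$, the bound (\ref{voisin}) is empty. Applied to the curves of genus $g$, theorem \ref{main} gives:

\begin{coro} If $N\geq\max(d+3,N_0(1))$, every curve through a very general point of a very general hypersurface of degree $N$ in $\PP^{d+1}$ has geometric genus greater than $N(N-1)/6$.
\end{coro}

Most related results require $N$ to be large compared with $d$. Chiantini, Lopez and Ran \cite{CLR}, and Riedl and Yang \cite{RY}, exclude maps from a fixed bounded family when $N\gg0$. Otwinowska \cite{O} finds asymptotically optimal bounds, in fixed dimension, for the connectivity theorem on which (\ref{voisin}) rests. Chen, Church and Zhao \cite{CCZ} bound the degree of covering curves from below by $N-d+1$, and Chen and Yang \cite{CY} show that for $N\geq2d$ the subvarieties of degree at most $N+2$ are linear sections. In our problem the degree of the images is not bounded, and $X$ may contain many rational curves.

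\begin{rema} The formula can fail in small degree. It would give $10$ for curves on a quintic surface, whereas the binodal plane sections have genus $4$ and hence at most $9$ moduli. Our $N_0(r)$ is very large, and we do not compute it. We also do not settle the Calabi-Yau case $N=d+2$, which for $r=1$ contains the question, raised in \cite{V}, of sweeping out by elliptic curves.
\end{rema}

For the cases left aside we have an explicit bound, stronger than (\ref{voisin}) whenever $r\geq4$.

\begin{theo}\label{CYtheo} If $2\leq r\leq d$ and $N\geq d+2$, then $C_r(d,N)\geq\binom{N+r-2}{r-2}$.
\end{theo}

The proof of theorem \ref{main} uses no Hodge theory. If $\mathcal S$ is small, most deformations of $X$ can be followed by a map $Y\dashrightarrow X$ with $Y$ fixed. We restrict the resulting vector fields to a curve $\Gamma\subset Y$. They give maps from kernel bundles of evaluation, as in \cite{Cl}, \cite{E}, \cite{V2}, \cite{CR}, to $T_X|_\Gamma$, which has negative degree. The Harder-Narasimhan filtrations of these kernel bundles detect subvarieties of small height over the function field of $\Gamma$, and differentiating such subvarieties produces more negativity. This forces the image of $Y$ to have a small Hilbert function, uniformly in $d$.

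Section \ref{s1} sets up the problem, and section \ref{s2} relates slopes to heights. In section \ref{s3} we bound the Hilbert function of the image. Theorem \ref{main} is proved in section \ref{s4}, and theorem \ref{CYtheo} in section \ref{s5}.

\section{Covering subvarieties}\label{s1}
We put $n=d+1$ and write $S^a$ for the forms of degree $a$ on $\PP^n$. Until section \ref{s5}, $r$ is fixed, $N$ is large and $n\leq N-2$. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $r$, and $o(1)$ is uniform in $d$. The Hilbert function of $Z\subset\PP^n$ is $h_Z$.

Let $F$ be the form of degree $N$ with indeterminate coefficients, and let $X=\{F=0\}$. Let $Z\subset X$ be a geometrically integral subvariety over an extension of $\CC(F)$. We call $Z$ \emph{covering} if, over a further extension, it contains a point $x$ such that $(F,x)$ is a generic point of the universal hypersurface $\mathcal X$. Denote by $\CC(Z)$ its field of definition. Since $\trdeg\CC(F,x)=\dim S^N+d$ and $F$ vanishes on $Z$, we then have
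\begin{equation}\label{count}
\trdeg\CC(Z)\geq h_Z(N)+d-\dim Z.
\end{equation}

We shall use Castelnuovo's inequalities. For an integral curve of degree $e$ and geometric genus $g$ spanning $\PP^p$, $p\geq2$, they read
$$h(j)-h(j-1)\geq\min(e,j(p-1)+1),\qquad g\leq\sum_{j\geq1}(e-j(p-1)-1)_+.$$
The next count is of the same kind as those in \cite{CY}.

\begin{lemm}\label{curves} Let $R$ be a covering curve of degree $e$.

i) For $1\leq s\leq N$ we have $h_R(s)\lesssim s^2e/N$.

ii) If $R$ is not a plane curve, then $e\geq(1-o(1))N$.
\end{lemm}
{\bf Proof.} As $R$ moves in a covering family, $2g-2\geq K_X\cdot R\geq e$. By Clifford's theorem, the complete system $|\OO(1)|$ on the normalization has dimension $p\leq e/2$. Also $\trdeg\CC(R)\leq3g-3+e+(n+1)(p+1)$, so (\ref{count}) gives
\begin{equation}\label{count2}
h_R(N)\leq3g+e+Np.
\end{equation}
Castelnuovo's inequalities for the $s$-th Veronese image of $R$ bound both $g$ and $eN-h_R(N)$ by $O(s^2e^2/h_R(s))$. Hence $eN\lesssim s^2e^2/h_R(s)$, which is i).

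For ii), assume $e\leq N$. We have $e\gtrsim N$ by i), and Castelnuovo gives $g\leq e^2/4$ and $h_R(N)\geq eN-e^2/4$. If $p>\sqrt e$, then $g\lesssim e^{3/2}$, and (\ref{count2}) yields $3eN/4\leq(1/2+o(1))eN$, which is absurd. So $p\leq\sqrt e$, and (\ref{count2}) yields $eN\leq e^2+o(eN)$. \cqfd

Assume now that $\mathcal Y\to\mathcal S$ sweeps out the very general hypersurface, with
$$C:=\dim\mathcal S\leq\binom{N+r+1}{r+1}\leq N^{r+1}.$$
By countability \cite[\S2]{V}, there is an irreducible variety $\mathcal B$ over $\mathcal S\times S^N$ and a dominant map $\mathcal Y_{\mathcal B}\dashrightarrow\mathcal X$ over $S^N$, generically finite on the general member. Let $k$ be an algebraic closure of $\CC(\mathcal B)$. The generic member $Y$ is defined over an algebraically closed subfield $k_0$ with $\trdeg_\CC k_0\leq C$. The image $Z$ of $\phi:Y_k\dashrightarrow X$ is covering and has dimension $r$.

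Let $\Gamma\subset Y$ be a complete intersection curve of large degree with indeterminate coefficients $u$, and $\Gamma=Y$ if $r=1$. It is defined over $k_0'=\overline{k_0(u)}$, and we regard it over $k'=\overline{k(u)}$. The map $\phi$ restricts to a morphism $x:\Gamma\to X$. At the generic point of $\Gamma$, the pair $(F,x)$ is a generic point of $\mathcal X$. A form of degree $\leq N$ vanishes on $x(\Gamma)$ only if it vanishes on $Z$.

Put $L=x^*\OO(1)$ and $T=x^*T_{\PP^n}$. \emph{All degrees on $\Gamma$ and on its finite covers are divided by the degree of $L$.} Then $T\otimes L^{-1}$ is globally generated of degree $1$. So a subsheaf of $T$ of rank $a$ has degree $\leq a+1$, and a quotient of rank $b$ has degree $\geq b$.

A derivation $D$ of $k'/k_0'$ acts on $\OO_\Gamma$, because $\Gamma$ is defined over $k_0'$. Hence any morphism $\psi$ from $\Gamma$ to a smooth complex variety $G$ has a derivative $D\psi\in H^0(\psi^*T_G)$, linear in $D$. Differentiating $F(x)=0$ gives
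\begin{equation}\label{deriv}
(DF)(x)+dF(Dx)=0,
\end{equation}
where $dF:T\to L^N$ is surjective with kernel $x^*T_X$. The forms $DF$ make up a subspace $W\subset S^N_{k'}$ of codimension $\leq C$. From now on forms have coefficients in $k'$, unless we say otherwise.

\section{Slopes and heights}\label{s2}
Let $K=k'(\Gamma)$. For an integral $V\subset\PP^m_K$ of dimension $j$, with closure $\mathcal V\subset\Gamma\times\PP^m$, the height $\hgt V$ is the normalized degree of $H^{j+1}\cdot\mathcal V$. Here $H$ is the hyperplane class. For $\sigma>0$ put
$$\Psi_\sigma(s,V)=s^{j+1}\hgt V+\sigma s^j\deg V.$$

Let $U\subset S^1$ be a subspace of dimension $m+1$, defined over $\CC$ and without base point on $\Gamma$. It projects $x$ to a point $x_U\in\PP^m(K)$ of height $1$. Let $M_s$ be the kernel of the evaluation map $\Sym^sU\otimes\OO_\Gamma\to L^s$. Let $\fa_s\subset M_s$ be the part of its Harder-Narasimhan filtration with slopes $\geq-\sigma$. The $\fa_s$ form an ideal, and we write $\Bs(\fa_s)\subset\PP^m_K$ for the scheme defined by $\fa_s$. Put
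$$Q_s=(\Sym^sU\otimes\OO_\Gamma)/\fa_s,\qquad\Phi_\sigma(s)=\deg Q_s+\sigma\rk Q_s.$$
Among subsheaves of $M_s$, the sheaf $\fa_s$ maximizes $\deg+\sigma\rk$, also after a finite cover. Therefore
\begin{equation}\label{min}
\Phi_\sigma(s)=\min_Q\,(\deg Q+\sigma\rk Q),
\end{equation}
where $Q$ runs over the quotient bundles of $\Sym^sU\otimes\OO$ through which evaluation factors, on $\Gamma$ or on a finite cover. In particular $\Phi_\sigma(s)\leq s+\sigma$ and $\deg Q_s\leq s$. The function $\Phi_\sigma(s)$ is continuous in $\sigma$. Multiplication by a linear form shows that it is nondecreasing in $s$.

The next lemma adapts to heights the Hilbert function estimates of \cite{Ch}, \cite{CP}, \cite{So}.

\begin{lemm}\label{hilb} i) Let $V\ni x_U$ have dimension $j$. The quotient of $\Sym^sU\otimes\OO_\Gamma$ by the forms vanishing on $V$ has rank $\leq(s+1)^j\deg V$ and degree $\leq s(s+1)^j\hgt V$. Hence $\Phi_\sigma(s)\leq2^j\Psi_\sigma(s,V)$.

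ii) There is a constant $c(m)$ such that for $s\geq c(m)$ some integral $V\ni x_U$ satisfies $\Psi_\sigma(s,V)\leq c(m)\Phi_\sigma(s)$. One can take $\dim V\geq1$, unless $x_U$ is a reduced isolated point of $\Bs(\fa_s)$.
\end{lemm}
{\bf Proof.} i) Cut $V$ by $j$ general complex forms of degree $s+1$. On a finite cover we get $(s+1)^j\deg V$ distinct points $p_i$, of total height $\leq(s+1)^j\hgt V$. By B\'ezout's theorem, applied $j$ times, a form of degree $s$ vanishing at all the $p_i$ vanishes on $V$. So the quotient embeds in the nef bundle $\bigoplus p_i^*\OO(s)$.

ii) We begin with an interpolation statement. Let $A$ be a field or a discrete valuation ring, and let $f_i$ be forms on $\PP^m_A$ with $\sum\deg f_i\leq b$. Let $\Sigma$ be an open and closed zero-dimensional subscheme of their zero scheme. Then
\begin{equation}\label{split}
(\Sym^bU\otimes A)/(f_i)\longrightarrow H^0(\OO_\Sigma(b))\quad\mbox{has an $A$-linear section.}
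\end{equation}
Indeed, the terms of the Koszul complex of the $f_i$, twisted by $\OO(b)$, have no higher cohomology. So the left side is its hypercohomology in degree $0$. In the derived category this complex splits according to the connected components of its support, and the summand supported on $\Sigma$ contributes the right side.

The dimension of $\Bs(\fa_a)$ at $x_U$ is nonincreasing in $a$ and lies in $[0,m]$. So it takes the same value $j$ at two integers $a$ and $b=(2m+1)a\leq s$, with $s/a$ bounded in terms of $m$. Let $V\ni x_U$ be a $j$-dimensional component of $\Bs(\fa_b)$, of multiplicity $\mu$. It is also a component of $\Bs(\fa_a)$, hence of the zero locus of general $g_1,\dots,g_{m-j}\in\fa_a\otimes K$. Cutting by $j$ general forms of degree $a$ and applying (\ref{split}) over $K$, we get
$$a^j\deg V\leq\rk Q_b.$$

Put $a'=a$ if $j\geq1$, and $a'=(m+1)a$ if $j=0$. Cut $\mathcal V$ by general complex forms $h_0,\dots,h_j$ of degree $a'$. The resulting points avoid any given proper closed subset of $\mathcal V$. So they lie over points of $\Gamma$ where the $g_i$ are regular, and they are isolated zeros of $(g,h)$. The scheme defined by $(\fa_b,h)$ has length $\geq\mu$ at each of them. By (\ref{split}) over the local rings of $\Gamma$, the torsion of $Q_b/(h)$ surjects onto the sum of the local rings of this scheme at these points. But $Q_b$ and its subsheaf $(h)$ are globally generated, so this torsion has degree $\leq\deg Q_b$. Thus
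$$\mu\,a'^{\,j+1}\hgt V\leq\deg Q_b.$$
Together the two inequalities give $\Psi_\sigma(a,V)\leq\Phi_\sigma(b)\leq\Phi_\sigma(s)$. If $j=0$, the second gives $\mu(m+1)a\leq b$, so $\mu=1$. \cqfd

\begin{lemm}\label{isol} Suppose that $x_U$ is a reduced isolated point of $\Bs(\fa_s)$. For $b\geq ms$, the bundle $Q_b$ has an invertible subsheaf of degree $\geq b-3ms$ whose image in $L^b$ is nonzero.
\end{lemm}
{\bf Proof.} Let $P=\det Q_s$, so that $\deg P\leq s$. The bundle $\fa_s\otimes P$ is an exterior power of $\fa_s^*$, hence is globally generated. Choose sections $g_1,\dots,g_m$ of it with independent differentials at $x_U$. Let $\ell_0,\dots,\ell_m$ be a basis of $U$, with $x_i=\ell_i(x)$ and $x_0\neq0$. Put $y_j=x_0\ell_j-x_j\ell_0$. Expanding at $x_U$, we can write
$$x_0^sg_i=\sum_jg_{ij}y_j,\qquad g_{ij}\in\Sym^{s-1}U\otimes H^0(P\otimes L^{s-1}).$$
The determinant $\beta=\det(g_{ij})$ does not vanish at $x_U$, and $\beta y_j\in\fa\otimes K$ by Cramer's rule. So multiplication by $\beta$, with values in $Q_b$, kills $M_{b-m(s-1)}$. It induces the required map $L^{b-2m(s-1)}\otimes P^{-m}\to Q_b$. \cqfd

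Finally, curves of small height can be recovered from their projections.

\begin{lemm}\label{lift} Let $n\geq m\geq4$ and $2e\eta<1$. Suppose that, for general $U$, the point $x_U$ lies on an integral curve of degree $\leq e$ and height $\leq\eta$. Then $x$ lies on a geometrically integral curve in $\PP^n_K$ with the same bounds.
\end{lemm}
{\bf Proof.} A projection over $\CC$ increases neither the degree nor the height of a curve, and if it contracts the curve, the image point has height at most that of the curve. As $\eta<1$, a projection without base point on $\Gamma$ does not contract our curves.

Fix general $\ell_0,\ell_1$ and put $z=\ell_1/\ell_0-(\ell_1/\ell_0)(x)$. Suppose that $(\ell_0:\ell_1:\ell)(x)$ lies on an integral plane curve $\{G=0\}$ with the given bounds. Any form with the same bounds vanishing at this point is divisible by $G$. Otherwise B\'ezout's theorem in $\Gamma\times\PP^2$ would give $1\leq2e\eta$. So $G$ is unique. Moreover $\partial G/\partial\ell$ does not vanish at the point, since otherwise it would be zero and $(\ell_0:\ell_1)$ would contract the curve. Thus $G=0$ defines a power series $\ell/\ell_0=\gamma(\ell)\in K[[z]]$, depending only on $\ell$.

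Let $U$ be general among the subspaces containing $\ell_0,\ell_1$. The above applies to every $\ell\in U\setminus\langle\ell_0,\ell_1\rangle$. By Hensel's lemma, $\ell/\ell_0=\gamma(\ell)$ in the completed local ring at $x_U$ of the given curve. So $\gamma$ is linear on $U$. In particular $\gamma(\ell+\ell')=\gamma(\ell)+\gamma(\ell')$ for general $\ell,\ell'$, and $\gamma$ agrees on a dense open set with a linear map $S^1_\CC\to K[[z]]$.

This map is a formal arc through $x$ with coordinates algebraic over $K(z)$. Its closure $R$ is a geometrically integral curve, which projects onto the given curve for each general $U\ni\ell_0,\ell_1$. A general net lies in such a $U$, and a general plane projection preserves the degree and height of $R$. \cqfd

\section{A bound for the Hilbert function}\label{s3}
We fix $t=\lfloor N^{1/100}\rfloor$, $m=300$ and $\alpha=r+m+6$. This section proves the following statement, which provides the uniformity in $d$.

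\begin{prop}\label{poly} We have $h_Z(t)\leq N^\alpha$.
\end{prop}

This is clear if $n\leq m$, so let $n>m$. We take $U$ general, so that $\Phi_\sigma(s)$ does not depend on $U$ for $s\leq N$.

A \emph{lifting} of a subspace $W'\subset S^N$ is a quotient bundle $E$ of $W'\otimes\OO$ through which the evaluation map to $L^N$ factors, on $\Gamma$ or on a finite cover. Choose a linear section of $D\mapsto DF$. By (\ref{deriv}), $DF\mapsto-Dx$ is a map $W\otimes\OO\to T$ whose image is a lifting of $W$, of degree $\leq n+1$. The next three lemmas produce liftings of smaller degree.

\begin{lemm}\label{flag} Suppose that $S^1\otimes\OO_\Gamma\to L$ factors through a quotient bundle of rank $p+1$ and degree $\delta$. Then $W$ has a lifting of rank $\leq n(p+1)$ and degree $\leq n\delta+p+1$.
\end{lemm}
{\bf Proof.} The quotient lifts $x$ to a morphism $\psi$ to the variety $G$ of pointed $p$-planes. The bundle $\psi^*T_G$ is globally generated, of rank $n+p(n-p)$ and degree $(n+1)\delta+(p+1-\delta)$. Take the subsheaf generated by the $D\psi$. \cqfd

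\begin{lemm}\label{boot} For $N^{-2}\leq\sigma\leq1$, the space $W$ has a lifting $E$ with
$$\deg E+\sigma\rk E\leq2m+1+3n\,\Phi_\sigma(t).$$
\end{lemm}
{\bf Proof.} Since $\sigma\dim\Sym^tU>t+\sigma$, we have $\fa_t\neq0$. Let $s\leq t$ be minimal with $\fa_s\neq0$, and let $\mathfrak b$ be the maximal destabilizing subbundle of $\fa_s$. The map $g\mapsto dg(x)$ is nonzero on $\mathfrak b$, for otherwise all partial derivatives would map $\mathfrak b$ into $\fa_{s-1}=0$.

Since $\mathfrak b$ is semistable, the normalized tautological class on its projectivization is nef \cite[6.4.11]{L}. Complete intersections of nearby ample classes give, on finite covers, line subbundles through a general point whose degrees tend to the slope of $\mathfrak b$. So there is a line subbundle $G\subset\mathfrak b$, of degree $\geq-2\sigma$, on which $dg(x)\neq0$.

A derivation $D$ gives an $\OO$-linear map $\theta_D:\fa_s\to Q_s$, $g\mapsto Dg$, and
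$$\theta_D(g)(x)+dg(Dx)=0.$$
After pulling back, we restrict $\theta_D$ to $G$. The bundle $Q_s\otimes G^{-1}$ is nef, with $\deg+\sigma\rk\leq3\Phi_\sigma(t)$.

Do this for $n-m$ successive general subspaces $U$. Their covectors $dg(x)$ are generically independent, since at each step the span of the previous ones meets trivially the cotangent space of a general projection to $\PP^m$. Let $E$ be the image of $W\otimes\OO$ in $T\oplus\bigoplus(Q_s\otimes G^{-1})$. The kernel of its projection to the second summand is a subsheaf of $T$ killed by all the $dg$. It therefore has rank $\leq m$ and degree $\leq m+1$. \cqfd

\begin{lemm}\label{divisor} Let $\Delta\subset\Gamma$ be an effective divisor of degree $\geq1$ which imposes at most $N^{r+3}$ conditions on $S^t$. Put $m_1=100(r+4)$ and $q=\lfloor n/m_1\rfloor$. Then some subspace of $S^N$ of codimension $\leq N^{r+6}$ has a lifting of rank $\leq n$ and degree $\leq n+1-(q-1)/t$.
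\end{lemm}
{\bf Proof.} Choose complex affine coordinates which are regular on $\Delta$, and form $q$ disjoint groups of $m_1$ of them. In the variables of each group there is a nonzero polynomial $g_i$ of degree $\leq t$ vanishing on $\Delta$. Keep only the derivations killing all coefficients of the $g_i$. This imposes $O(N^{r+5})$ conditions. Let $E\subset T$ be the lifting generated by the corresponding $Dx$.

Let $y\in\Delta$ have multiplicity $w$, valuation $\nu$ and local parameter $z$. The derivation $D'=D-(Dz)\partial_z$ of $\OO_{\Gamma,y}$ kills $z$, so it does not decrease $\nu$. Let $\nu_j$ be the minimum of $w$ and of the valuations of the partial derivatives of order $j$ of $g_i$, evaluated at $x$. Then $\nu_0=w$ and $\nu_{\deg g_i}=0$. Hence $\nu_j-\nu_{j+1}\geq w':=\lceil w/t\rceil$ for some $j$. Some derivative $g$ of order $j$ thus satisfies $dg(x)=z^{\nu_{j+1}}\omega_i$, with $\omega_i$ regular and nonzero at $y$. As $dg(D'x)=D'(g(x))$, we get $\nu(\omega_i(D'x))\geq w'$.

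The $\omega_i$ involve disjoint variables, so they define a surjection $T_y\to(\OO_y/z^{w'})^q$. Since $Dx=D'x+(Dz)\partial_zx$, the image of $E$ lies in a cyclic submodule. If $a=\rk E$, the colength at $y$ of $E$ in its saturation is therefore at least $(q-1-(n-a))_+w'$. Summing over $\Delta$ gives
$$\deg E\leq a+1-(q-1-n+a)_+/t\leq n+1-(q-1)/t.$$ \cqfd

\noindent{\bf Proof of proposition \ref{poly}.} Assume $h_Z(t)>N^\alpha$. Let $W'\subset S^N$ have codimension $\leq N^{r+6}$. The inclusion $f\cdot\Sym^{N-t}U\subset W'$ imposes at most $N^\alpha$ conditions on $f\in S^t$, so it holds for some $f$ with $f(x)\neq0$. By (\ref{min}), every lifting $E$ of such a $W'$ satisfies
\begin{equation}\label{key}
\Phi_\sigma(N-t)\leq\deg E+\sigma\rk E.
\end{equation}
With lemma \ref{boot}, this gives
\begin{equation}\label{growth}
\Phi_\sigma(N-t)\lesssim1+N\Phi_\sigma(t)\qquad(N^{-2}\leq\sigma\leq1).
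\end{equation}

\medskip
\noindent{\it Step 1. For $\sigma=1/(2N)$ and $s=\lfloor N^{1/4}\rfloor$, the point $x_U$ is not a reduced isolated point of $\Bs(\fa_s)$.}

Suppose that it is, and put $\tau=t+3ms\lesssim N^{1/4}$. By lemma \ref{isol}, $Q_{N-t}$ has an invertible subsheaf of degree $\geq N-\tau$. So all the liftings in (\ref{key}) satisfy
\begin{equation}\label{large}
\deg E+\rk E/(2N)\geq N-\tau.
\end{equation}
In particular $n\geq N/2$.

The bundle $B=x^*T_X$ has degree $n+1-N\leq-1$. Let $A\subset B$ be its part with slopes $\geq-\sigma$. Then $\deg A\geq-1/2$, so $\deg B/A\leq-1/2$ and $\deg T/A<N$. Take $f$ as above for $W$. The induced map $\Sym^{N-t}U\otimes\OO\to T$ sends $\fa_{N-t}$ into $A$. So $T/A$ has a line subbundle of degree $\geq N-\tau$. The quotient by it has rank $b=\rk B/A$ and degree $\geq b$, whence $b\leq\tau$. Consequently the last Harder-Narasimhan quotient $B_1=B/A_1$ of $B$ has slope $\leq-1/(2\tau)$.

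Let $M$ be the kernel of $S^1\otimes\OO\to L$. Suppose that $M$ has a quotient bundle of rank $p$ and slope $\leq-1/(2\tau)$. Then lemma \ref{flag} applies with $0\leq\delta\leq1-p/(2\tau)$. It gives a lifting of rank $O(N\tau)$ and degree $\leq n-n/(2\tau)+O(\tau)$, against (\ref{large}). Therefore $\mathrm{Hom}(M,B_1)=0$.

Put $T_1=T/A_1$, an extension of $L^N$ by $B_1$. Choose general linear forms $\ell,\ell'$, and consider the $f\in S^t$ such that
$$f\cdot\Sym^{N-t-1}\langle\ell,\ell'\rangle\cdot S^1\subset W.$$
They form a subspace of codimension $\leq N^{r+3}$. As $\mathrm{Hom}(M,B_1)=0$, the map $\Sym^{N-t}\langle\ell,\ell'\rangle\otimes\OO\to T_1$ induced by such an $f$ kills the multiples of $\ell(x)\ell'-\ell'(x)\ell$. It thus gives a map $L^{N-t}\to T_1$ whose composition with $dF$ is $f(x)$.

Since $2(N-t)>N>\deg T_1$, all these maps land in one line subbundle $L_1\subset T_1$, and $\deg L_1\leq\deg T_1-1<N-1$. The map $L_1\to L^N$ is nonzero, because some $f(x)$ is nonzero. It vanishes on a divisor $\Delta$ of degree $>1$, on which every $f$ vanishes. Lemma \ref{divisor} now contradicts (\ref{large}), as $\tau=o(N/t)$.

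\medskip
\noindent{\it Step 2. The point $x$ lies on a curve of small height.}

By step 1 and lemma \ref{hilb} ii), there is $V\ni x_U$ of dimension $j\geq1$ with $\hgt V\lesssim s^{-j}$ and $\deg V\lesssim Ns^{1-j}$. For $\sigma_1=N^{-5/4}$, lemma \ref{hilb} i) gives $\Phi_{\sigma_1}(t)\lesssim t^2N^{-1/4}$. Hence $\Phi_{\sigma_1}(N-t)\lesssim N^{0.77}$ by (\ref{growth}). On the other hand $\Phi_1(N-t)\gtrsim N$ by lemma \ref{hilb} ii). So we may choose $\sigma\in[\sigma_1,1]$ with
$$\Phi_\sigma(N-t)=N^{0.8}.$$
For each general $U$, lemma \ref{hilb} ii) gives $V_U\ni x_U$ with $\Psi_\sigma(N,V_U)\lesssim N^{0.8}$. It is not a point, since $x_U$ has height $1$. If its dimension were at least $2$, lemma \ref{hilb} i) would give $\Phi_\sigma(t)\lesssim(t/N)^2N^{0.8}$, against (\ref{growth}). So $V_U$ is a curve, and
$$\hgt V_U\lesssim N^{-1.2},\qquad\deg V_U\lesssim N^{-0.2}/\sigma\leq N^{1.05}.$$
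By lemma \ref{lift}, $x$ lies on a curve $R\subset\PP^n_K$ with the same bounds.

\medskip
\noindent{\it Step 3. Conclusion.}

The curve $R$ is contained in $X$, for otherwise B\'ezout's theorem would give $1=\hgt x\leq N\hgt R$. As it contains $x$, it is covering. Let $p$ be the dimension of its linear span. Lemma \ref{curves} i) gives $p+1\lesssim\deg R/N$. By lemma \ref{hilb} i), applied with $U=S^1$, the span corresponds to a quotient of $S^1\otimes\OO$ of degree $\leq2\hgt R$. Then lemma \ref{flag} and (\ref{key}) give
$$N^{0.8}\leq2n\hgt R+(p+1)(1+\sigma n)\lesssim N^{0.05},$$
a contradiction. \cqfd

\section{Proof of theorem \ref{main}}\label{s4}
We first show that $W$ restricts to a very small part of the forms of degree $N$ on $Z$.

\begin{prop}\label{density} We have $C\geq(1-o(1))\,h_Z(N)$.
\end{prop}
{\bf Proof.} Write $h=h_Z$ and $q=\lfloor N/t\rfloor$. We claim that $h(N)\gtrsim q^2h(t)$. The $t$-th Veronese image of $Z$ has a general zero-dimensional linear section containing $h(t)-r$ independent points. Summing $r$ times gives $h(qt)\geq(h(t)-r)\binom{q+r-1}{r}$, which proves the claim for $r\geq2$. For $r=1$, lemma \ref{curves} i) gives $t\deg Z\gtrsim qh(t)$, and the claim follows from Castelnuovo's inequality for this image. In particular $nh(t)=o(h(N))$.

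Put $m_2=100(\alpha+1)$. By proposition \ref{poly}, $h(t)<\binom{m_2+t}{t}$. Macaulay's theorem, which compares the growth of $h$ with that of a monomial quotient in $m_2+1$ variables, shows that $h(s)/\binom{m_2+s}{s}$ is nonincreasing for $s\geq t$. So $h(2N)\lesssim h(N)$.

If $n>m_2$, a general projection of $x(\Gamma)$ to $\PP^{m_2}$ lies on a hypersurface $\{g=0\}$ of degree $\leq t$. Taking the degree minimal, we have $dg(x)\neq0$. The equation $(Dg)(x)=0$ imposes at most $h(t)$ conditions on $D$, and it forces $dg(Dx)=0$. Use $n-m_2$ projections, as in lemma \ref{boot}. We obtain a subspace $W_1\subset W$ of codimension $\leq nh(t)$, whose vector fields $Dx$ lie in a subbundle $E\subset T$ of rank $\leq m_2$. If $n\leq m_2$, take $W_1=W$ and $E=T$.

Let $\ell,\ell'$ be general linear forms. Let $V_i$ be the image of $W_1\cdot\Sym^i\langle\ell,\ell'\rangle$ in $H^0(L^{N+i})$, and $w_i=\dim V_i$. Its elements lift under $dF$ to sections of $E\otimes L^i$. Put $z=(\ell'/\ell)(x)$, and suppose that $V_i$ contains $v,zv,\dots,z^\lambda v$ with $v\neq0$. Lifts of these generate a subsheaf $E'\subset E\otimes L^i$ of some rank $a\leq m_2$, with $\deg E'\leq a(i+1)+1$. It surjects onto a copy of $L^\lambda$, and the kernel is a quotient of $\ker(\OO^{\lambda+1}\to L^\lambda)\cong(L^{-1})^{\oplus\lambda}$. So $\deg E'\geq\lambda-(a-1)$, and $\lambda<\lambda_i:=m_2(i+2)+1$.

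Now $V_i\cap z^{-1}V_i$ has codimension $w_{i+1}-w_i$ in $V_i$. Hence $\bigcap_{j=0}^{\lambda_i}z^{-j}V_i$ has codimension $\leq\lambda_i(w_{i+1}-w_i)$. We have just seen that this intersection is zero, so $w_{i+1}\geq(1+1/\lambda_i)w_i$. The product $\prod(1+1/\lambda_i)$ diverges, while $w_N\leq h(2N)\lesssim h(N)$. Thus $w_0=o(h(N))$. Since $h(N)\leq w_0+C+nh(t)$, the proposition follows. \cqfd

It follows that \emph{$Z$ is a hypersurface in a linear space $\Lambda\cong\PP^{r+1}$.} Otherwise its generic curve section, which is covering, would not be plane. Lemma \ref{curves} ii) would give $e:=\deg Z\geq(1-o(1))N$, and Castelnuovo's inequality would give
$$h_Z(N)\geq\sum_{j=0}^N\min(e,2j+1)\binom{N-j+r-1}{r-1}.$$
The same sum with $j+1$ in place of the minimum equals $\binom{N+r+1}{r+1}\geq C$. As $\min(1,2y)>y$ for $0<y<1$, the ratio of the two sums stays above a constant greater than $1$. This contradicts proposition \ref{density}.

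Identify $\Lambda$ with $\PP^{r+1}$ by a projection over $\CC$. Let $f$ be the equation of $Z$, with one coefficient equal to $1$, and $\theta=\trdeg\CC(f)$. As $X$ is not uniruled, its degree satisfies $2\leq e\leq N$. Put $b(a)=\binom{a+r+1}{r+1}$. The Grassmannian of $(r+1)$-planes has dimension $(r+2)(d-r)$, so (\ref{count}) gives
\begin{equation}\label{theta}
b(e)-1\geq\theta\geq b(N)-b(N-e)-(r+1)(d-r).
\end{equation}
The function $b(N)-b(N-e)-b(e)+1$ is concave in $e$ and symmetric about $N/2$. Its value at $1$ is $\binom{N+r}{r}-r-1$. For $r\geq2$, (\ref{theta}) therefore forces $e=N$. For $r=1$ it reads $e(N-e)\leq2(d-1)$. So either $e=N$, or else $r=1$, $e=N-1$ and $N\leq2d-1$.

We must now compare $\theta$ with $C$, although $Z$ may be singular.

\begin{lemm}\label{rigid} Let $Z'\subset\PP^{r+1}$ be a hypersurface of degree $e$. Any birational map $\psi:Z'\dashrightarrow Z$ is linear. Moreover $Z$ is of general type.
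\end{lemm}
{\bf Proof.} Let $\nu:\widetilde Z\to Z$ be a resolution, and $\Omega$ the twisted volume form of $\PP^{r+1}$. Call a form $a$ adjoint if $\nu^*\mathrm{Res}(a\Omega/f)$ is regular. A derivation $D$ of $k/\CC$ extends locally to the smooth $k$-variety $\widetilde Z$, and then $df(D\nu)=-\nu^*Df$. The contraction of $\Omega$ with $D\nu$ is regular and equals $\pm\nu^*\mathrm{Res}(Df\cdot\Omega/f)$. So $Df$ is adjoint.

By (\ref{theta}), the adjoint forms thus have codimension $O(N)$ in degree $e$. The same holds in lower degrees, because multiplication by a general linear form is injective modulo adjoint forms. So there is a nonzero adjoint form of degree $O(\sqrt N)$. Its products with all forms of some degree $s\geq e/2$ give canonical forms on $\widetilde Z$. In particular $Z$ is of general type.

We now use the Cayley-Bacharach argument of \cite{BCD}. A general line section of $Z'$ is a fibre of a projection to $\PP^r$, under which canonical forms have zero trace. Hence a form of degree $s$ vanishing at all but one of the $e$ image points in $Z$ vanishes at the last. A set of at most $2s+1$ points with this property lies on a line \cite[Lemma 2.4]{BCD}.

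If $r\geq2$, the general secant line of the image of a general hyperplane section of $Z'$ therefore meets this image in $e\geq3$ points. By the trisecant lemma, the image lies in a hyperplane. Having degree $\geq e$, it is a full hyperplane section of $Z$. For $r=1$ we know this already. Comparing divisors on the normalization of $Z$, we see that $\psi$ identifies the two systems of hyperplane sections. \cqfd

The Iitaka-Severi theorem \cite{Ma}, \cite{HM} says that a fixed variety dominates only finitely many birational classes of varieties of general type of the same dimension. Since $Y$ is defined over $k_0$, it dominates all conjugates of $\{f=0\}$ under $\mathrm{Aut}(k/k_0)$. By lemma \ref{rigid}, these lie in finitely many $PGL(r+2)$-orbits. They are dense in a variety of dimension $\trdeg_{k_0}k_0(f)$. Therefore $\theta\leq C+(r+2)^2-1$, and (\ref{theta}) gives
\begin{equation}\label{final}
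C\geq b(N)-b(N-e)+1-(r+2)^2-(r+1)(d-r).
\end{equation}
This is the lower bound of theorem \ref{main}, as $b(0)=1$, and $b(1)=3$ when $r=1$.

\medskip
It remains to attain (\ref{final}). We work over $\CC$, with $e=N$ if $\epsilon=0$ and $e=N-1$ if $\epsilon=2$. Let $\Lambda=\{y_1=\dots=y_{d-r}=0\}$, with coordinate ring $S_\Lambda$. Take general $f\in S_\Lambda^e$, $g\in S^{N-e}_\Lambda$ and $a_1,\dots,a_{d-r}\in S_\Lambda^{N-1}$. Take $x\in\Lambda$ with $f(x)=0\neq g(x)$, and let $\mathfrak m\subset S^1_\Lambda$ be the linear forms vanishing at $x$. With $J_f$ the Jacobian ideal, put
$$P=\sum\mathfrak m\,a_i,\qquad P_0=fS_\Lambda^{N-e}+gJ_f^e.$$
We have $\dim P_0=b(N-e)+(r+2)^2-1$. The forms $a$ for which $\mathfrak m a$ meets nontrivially a given subspace of dimension $O(N)$ depend on $O(N)$ parameters. So $\dim P=(r+1)(d-r)$ and $P\cap P_0=0$.

Moreover $P+P_0+gS^e_\Lambda=S^N_\Lambda$. This is trivial if $e=N$. If $e=N-1$, it says that $d$ general binary forms of degree $N-1$ generate all forms of degree $N$, which holds since $2d\geq N+1$. We can thus choose $\Theta\subset S^e_\Lambda$ with
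$$S^N_\Lambda=P\oplus P_0\oplus g\Theta.$$
Let $\mathcal S\subset f+\Theta$ be the open set of smooth hypersurfaces. Its dimension is the right side of (\ref{final}).

Consider the forms on $\PP^n$ whose restriction to $\Lambda$ has a factor vanishing at $x$ and equivalent under $GL(r+2)$ to a member of $\mathcal S$. Move them by the stabilizer of $x$ in $GL(n+1)$. At $fg+\sum y_ia_i$, the image of the differential of this parametrization contains the forms vanishing on $\Lambda$, the elements of $P_0\oplus g\Theta$ vanishing at $x$, and $P$. The last space comes from the vector fields $\mathfrak m\,\partial/\partial y_i$. So the image consists of all forms vanishing at $x$. Hence a member of $\mathcal S$ passes through the general point of the general hypersurface. Cutting the parameter space down to dimension $d-r$ finishes the proof. \cqfd

\section{Calabi-Yau hypersurfaces and small degrees}\label{s5}
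We prove theorem \ref{CYtheo} by the method of \cite{V}, with two changes. We use Green's hyperplane restriction theorem, and we need only one step of the Hodge filtration. Here $N\geq d+2$ is arbitrary. For a base point free $W\subset S^N$, let $M_W$ be the kernel of $W\otimes\OO_{\PP^n}\to\OO(N)$.

\begin{lemm}\label{koszul} If $n\geq j+3$ and $\mathrm{codim}\,W<\binom{N+j}{j}$, then $H^{j+2}(\bigwedge^aM_W(b))=0$ for $a\leq N$ and $b\geq0$.
\end{lemm}
{\bf Proof.} For $j=0$ we have $W=S^N$, and the group is $H^1(\bigwedge^{a-1}M_W(b+N))$. It vanishes because $M_W$ is $1$-regular. For $j>0$, Green's theorem \cite{G} says that the restriction of $W$ to a general hyperplane has codimension $<\binom{N+j-1}{j-1}$. On this hyperplane, $M_W$ is the kernel bundle of the restricted system plus a trivial bundle. By induction, the group for $b$ injects into the group for $b+1$, and these vanish for $b\gg0$. \cqfd

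\noindent{\bf Proof of theorem \ref{CYtheo}.} Suppose $C<\binom{N+r-2}{r-2}$, and let $W$ be base point free of codimension $\leq C$. The homology of its Koszul complex at $\bigwedge^sW\otimes S^b$ is $H^r(\bigwedge^{s+r}M_W(b-rN))$. By lemma \ref{koszul}, it vanishes for $s\leq d-r$ and $b\geq rN$. The same holds with a Jacobian ring in place of $S$: its Koszul resolution reduces this to the vanishing at $\bigwedge^{s-i}W\otimes S^{b+i}$ for $i\geq0$.

This is the exactness used in the proof of \cite[Theorem 4 i)]{V}. Let $M$ be a smooth variety mapping to the space of smooth forms, such that the image of each tangent space is such a $W$. That proof shows that $F^dH^l(M\times\PP^n)\to F^dH^l(\mathcal X_M)$ is onto for $d\leq l\leq2d-r$. The cokernel of restriction on $H^l$ is $H^{l+1}(M\times\PP^n,\mathcal X_M)$. Its Hodge types $(p,q)$ satisfy $p+q\geq l$ and, by symmetry, $p,q<d$. Hence
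\begin{equation}\label{gr}
\mathrm{Gr}_F^{l-d}H^{l+1}(M\times\PP^n,\mathcal X_M)=0\qquad(d\leq l\leq2d-r).
\end{equation}

Suppose that a family with $\dim\mathcal S=C$ sweeps out the very general hypersurface, and take $\mathcal B$ as in section \ref{s1}. Shrink it so that it is smooth over the space of smooth forms and over its image in $\mathcal S$, and so that the graph of $\mathcal Y_{\mathcal B}\dashrightarrow\mathcal X_{\mathcal B}$ is flat over it. Then replace it by $GL(n+1)\times\mathcal B$. Now (\ref{gr}) applies to the fibres of $\mathcal B\to\mathcal S$.

For a general complex hypersurface $X$, choose a smooth affine $B\subset\mathcal B$ of dimension $d-r$ over its equation, with $\phi:\mathcal Y_B\dashrightarrow X$ dominant. Following \cite{V}, put $\mathcal M=\mathcal B\times_{\mathcal S}B$. The diagonal section gives $B\times X\subset\mathcal X_{\mathcal M}$. After shrinking $B$, compactify $(\mathcal M\times\PP^n,\mathcal X_{\mathcal M})$ over $B$ to $(\overline{\mathcal P},\overline{\mathcal X})$, with boundary $\partial$ such that $\partial+\overline{\mathcal X}$ has relative normal crossings.

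Let $0\neq\omega\in H^0(K_X)$. By Serre duality there is $\eta\in H^r(\mathcal Y_B,\OO)$ such that the integral of $\eta\wedge\phi^*\omega$ along the fibres is nonzero in $H^0(K_B)$. Pull $\eta$ back to a smooth model of $\mathcal Y_{\mathcal M}$, proper over $B$ and mapping to $\overline{\mathcal X}$. Push it forward to $\xi\in H^d(\overline{\mathcal X},\Omega^{d-r})$. The restriction of $\xi$ to $B\times X$ is nonzero, since its pairing with $\omega$ is the integral above.

The obstruction to extending $\xi$ to $H^d(\overline{\mathcal P},\Omega^{d-r}(\log\partial))$ lies in
$$H^{d+1}\big(\overline{\mathcal P},\Omega^{d-r}(\log(\partial+\overline{\mathcal X}))(-\overline{\mathcal X})\big).$$
Filter this sheaf by the number $i$ of differentials coming from $B$. On each fibre, $H^{d+1}$ of the $i$-th graded piece is a sum of copies of the group (\ref{gr}) with $l=2d-r-i$. As $B$ is affine, the obstruction vanishes. So $\xi|_{B\times X}$ comes from $H^d(B\times\PP^n,\Omega^{d-r})=0$, a contradiction. \cqfd

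\end{document}
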